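\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\centerline{{\Large {\sc On the failure of $L^1$-estimates for}}}

\centerline{{\Large {\sc Fokker--Planck--Kolmogorov equations:}}}

\centerline{{\Large {\sc a short proof}}}

\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{Abstract}

\vskip .1in

Bogachev, Popova and Shaposhnikov showed that a probability density solving a stationary
Fokker--Planck--Kolmogorov equation need not belong to $W^{1,1}$, even if the drift is
integrable with respect to this density. They derived this from a strengthened form of
Ornstein's $L^1$ non-inequality. We give short self-contained proofs of both results and of
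the Gaussian version. The strengthened non-inequality follows from one explicit perturbation
formula, the triangle inequality and an integration by parts. The densities can also be
obtained with no use of Ornstein's theorem.

\section{Introduction}

Many estimates for second order elliptic operators that hold in $L^p$ with $1<p<\infty$
break down in~$L^1$. The standard instance is the Poisson equation in the plane, where
integrability of $\Delta g$ does not imply integrability of the second derivatives of~$g$.
A~deeper fact, due to Ornstein~\cite{Orn}, is that no constant $C$ satisfies
\begin{equation}\label{e1.1}
\|g_{xy}\|_1\le C\bigl(\|g_{xx}\|_1+\|g_{yy}\|_1\bigr)
\quad \hbox{for all } g\in C_0^\infty(\mathbb{R}^2).
\end{equation}
Throughout, letters $x,y$ in subscripts denote partial derivatives, $\|\cdot\|_p$ is the norm
of $L^p$ with respect to Lebesgue measure, and $C_0^\infty(U)$ consists of smooth functions with
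compact support in~$U$. The class $W^{1,1}$ consists of integrable functions with integrable
generalized gradient, and $W^{1,1}_{loc}$ is its local version.

A related question concerns the stationary Fokker--Planck--Kolmogorov equation
\begin{equation}\label{e1.2}
\Delta\varrho-{\rm div}\,(\varrho b)=0
\end{equation}
for a probability density $\varrho$ on $\mathbb{R}^d$. Here $b$ is a Borel vector field,
$|b|\varrho$ is locally integrable, and the equation is understood in the sense of
distributions. If $|b|^2\varrho$ is integrable, then $\varrho\in W^{1,1}$ and
$$
\int_{\mathbb{R}^d}\frac{|\nabla\varrho|^2}{\varrho}\,dz\le\int_{\mathbb{R}^d}|b|^2\varrho\,dz,
$$
see \cite{BR95} and~\cite{BKRS}. Bogachev, Popova and Shaposhnikov \cite{BPS} settled a
long-standing problem by showing that, already for $d=2$, integrability of $|b|\varrho$
does not imply $\varrho\in W^{1,1}$. The difficulty is that $\varrho$ must be nonnegative.
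To overcome it they proved that \eqref{e1.1} remains false when
$\|g_x\|_\infty+\|g_y\|_\infty$ is added on the right. Their proof reworks Ornstein's
construction by an induction that carries nine properties of a sequence of step functions.
They also give a second route, based on a rescaling lemma of A.V.~Shaposhnikov,
which takes Ornstein's theorem as known.

The purpose of this note is to give simpler proofs of these counterexamples, namely, of
Theorems 2.1, 3.1 and~3.2 of~\cite{BPS}. They carry the same numbers below. The positive
result of \cite{BPS} on fractional Sobolev classes is independent of them and is not discussed.

There are several later proofs of the failure of~\eqref{e1.1} and of its relatives.
Conti, Faraco and Maggi \cite{CFM} use staircase laminates; see \cite{Conti} for a recent
exposition in the case of Korn's inequality and \cite{Cas} for an approach through martingales.
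Kirchheim and Kristensen \cite{KK} deduce Ornstein's general theorem from a convexity property of
homogeneous rank-one convex functions, and anisotropic operators are treated in~\cite{KSW}.
The shortest proof we know is that of Faraco and Guerra~\cite{FG}. It needs only a three-point
laminate, but it passes from matrices to functions through Dacorogna's formula for the
quasiconvex envelope and the rank-one convexity of that envelope, and it does not address the
uniform norm of the gradient. Kazaniecki and Wojciechowski \cite{KW} construct trigonometric
polynomials on the torus for which one pure second derivative is, up to an additive constant,
a Riesz product. They bound the mixed derivative from below by means of Lata{\l}a's
inequality~\cite{Lat} and a transference theorem of Meyer.

Our argument uses none of these tools. It rests on the substitution
\begin{equation}\label{e1.3}
g\ \longmapsto\ g+k^{-2}g_{xx}\,\psi\bigl(k(x\pm y)\bigr),
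\end{equation}
where $k$ is large and $\psi$ is a periodic function such that $1+\psi''$ is a narrow nonnegative
spike. Up to small errors, this substitution preserves $\nabla g$, $g_{xx}-g_{yy}$ and
$\|g_{xx}\|_1$, while for one of the two signs it raises $\|g_{xy}\|_1$ by at least
$\|g_{xx}\|_1$. Hence $\|g_{xy}\|_1$ is unbounded. The support does not grow, so no cut-off,
smoothing or rescaling is needed.

The ingredients of \eqref{e1.3} have predecessors. Adding ever faster oscillations goes back
to~\cite{Orn}, and in the language of \cite{CFM} the substitution is a splitting along a
rank-one line. Multiplication of a pure second derivative by nonnegative factors of mean one,
oscillating in the two diagonal directions, is the mechanism of~\cite{KW}, which is the work
closest to ours. The spike is a concrete counterpart of the subadditivity of homogeneous rank-one
convex functions in rank-one directions, cf.~\cite{KK}. The simplification comes from taking
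the amplitude from the current function and letting the triangle inequality choose the sign.
The lower bound then becomes a pointwise inequality for a single step. Unlike \cite{KK}
and~\cite{FG}, we do not treat general operators.

In Section~2 we state the strengthened non-inequality and extract from it a building block
for equation~\eqref{e1.2}. We also give a direct construction of this block.
In Section~3 all the densities are obtained from one series. The non-inequality is proved in
Section~4.

\section{Ornstein's example with a bound on the gradient}

Points of the plane are written as $z=(x,y)$. Set
$$
P(g)=\|g_{xx}\|_1+\|g_{yy}\|_1+\|g_x\|_\infty+\|g_y\|_\infty .
$$
For $U=(-1,1)^2$ the next statement gives \cite[Theorem~2.1]{BPS}. Its proof occupies Section~4.

\begin{theorem}\label{t2.1}
Let $U\subset\mathbb{R}^2$ be a nonempty open set.

{\rm(i)} For every $\delta>0$ there is $g\in C_0^\infty(U)$ with $\|g_{xy}\|_1=1$ and
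$P(g)\le\delta$.

{\rm(ii)} There is $f\in C^1(\mathbb{R}^2)$ with compact support in $U$ whose distributional
derivatives satisfy $f_{xx},f_{yy}\in L^1$ and $f_{xy}\notin L^1$.
\end{theorem}

\begin{corollary}\label{c2.2}
For every nonempty open set $U\subset\mathbb{R}^2$ and every $\delta>0$ there are a function $w$
and a vector field $v$, both of class $C_0^\infty(U)$, such that
$$
\Delta w={\rm div}\,v,\quad \int_{\mathbb{R}^2} w\,dz=0,\quad \|w\|_\infty\le\delta,\quad
\|v\|_1\le\delta,\quad \|\nabla w\|_1\ge1 .
$$
\end{corollary}
\begin{proof}
Take $g$ from Theorem~\ref{t2.1}(i) and put $w=g_y$, $v=(0,\Delta g)$.
\end{proof}

\begin{remark}\label{r2.3}
The corollary only requires $\|g_{xy}\|_1=1$ and $\|\Delta g\|_1+\|g_y\|_\infty\le\delta$.
Such a function $g$ can be written down without any iteration.
Let $\zeta\in C_0^\infty((-1/2,1/2)^2)$ equal $1$ near the origin, and let
$$
\phi^t(z)=\zeta(z)\log(|z|^2+t^2),\quad 0<t<1 .
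$$
The Laplacian of the logarithm is $4t^2(|z|^2+t^2)^{-2}$ and has integral~$4\pi$. The terms of
$\Delta\phi^t$ containing derivatives of $\zeta$ are uniformly bounded. So
$\|\Delta\phi^t\|_1$ is bounded in~$t$. Near the origin $\phi^t_{xy}=-4xy(|z|^2+t^2)^{-2}$,
and $xy|z|^{-4}$ is not integrable there. Hence $A_t:=\|\phi^t_{xy}\|_1\to\infty$ as $t\to0$.
Fix $t$ with $\|\Delta\phi^t\|_1\le\delta A_t/2$. Divide a square of side $s$ lying in $U$ into
$n^2$ equal squares with centers $z_j$ and put
$$
g(z)=\frac{1}{n^2A_t}\sum_{j=1}^{n^2}\phi^t\bigl(n(z-z_j)/s\bigr).
$$
The summands have disjoint supports, and dilations of the plane preserve the $L^1$-norms of second
derivatives. Thus $\|g_{xy}\|_1=1$ and $\|\Delta g\|_1\le\delta/2$, while $\|g_y\|_\infty=O(1/n)$.
It remains to take $n$ large.

The logarithmic example is classical, and the tiling is A.V.~Shaposhnikov's device from
\cite[Lemma~5.1]{BPS}. As noted in \cite[Remark~2.4]{BPS}, one radial function does not
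suffice for the problem at hand. We see that a sum of translates of such a function does.
In particular, Theorems~\ref{t3.1} and~\ref{t3.2} can be proved without Section~4.
\end{remark}

\section{The Fokker--Planck--Kolmogorov equation\\ and densities with respect to the Gaussian measure}

Let $\gamma(z)=(2\pi)^{-1}\exp(-|z|^2/2)$ be the standard Gaussian density.

\begin{theorem}\label{t3.1}
Equation \eqref{e1.2} on $\mathbb{R}^2$ has solutions $(\varrho,b)$, with $\varrho$ a probability
density and $|b|\varrho\in L^1(\mathbb{R}^2)$, of each of the following two kinds:

{\rm(i)} $\varrho$ is continuous, $\varrho$ and $b$ have compact support, and
$\varrho\notin W^{1,1}_{loc}$;

{\rm(ii)} $\varrho$ and $b$ are infinitely differentiable, $\varrho>0$, and
$|\nabla\varrho|\notin L^1(\mathbb{R}^2)$.
\end{theorem}
\begin{proof}
Let $\varrho_0$ be a smooth probability density with $|\nabla\varrho_0|\in L^1(\mathbb{R}^2)$.
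Let $U_1,U_2,\ldots$ be disjoint open discs with $m_n:=\inf_{U_n}\varrho_0>0$.
Corollary~\ref{c2.2}, applied to $U_n$ and $\delta=2^{-n}\min(1,m_n)$, gives $w_n$ and~$v_n$. Put
\begin{equation}\label{e3.1}
w=\sum_{n=1}^\infty w_n,\quad v=\sum_{n=1}^\infty v_n,\quad
\varrho=\varrho_0+w,\quad b=\frac{\nabla\varrho_0+v}{\varrho},
\end{equation}
with $b=0$ on $\{\varrho=0\}$. The first series converges uniformly, and its partial sums are
bounded in absolute value by~$\varrho_0/2$. Hence $w$ has zero integral, and $\varrho$ is a
continuous probability density with $\varrho_0/2\le\varrho\le 3\varrho_0/2$.
The second series converges in $L^1$, and $\|v\|_1\le1$.

On the set $\{\varrho=0\}=\{\varrho_0=0\}$ both $\nabla\varrho_0$ and $v$ vanish, so
$\varrho b=\nabla\varrho_0+v$ everywhere. This field is integrable, and its divergence is
$\Delta\varrho_0+\Delta w=\Delta\varrho$, which is~\eqref{e1.2}. On $U_n$ we have
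$\varrho=\varrho_0+w_n$. Therefore,
\begin{equation}\label{e3.2}
\sum_{n=1}^m\int_{U_n}|\nabla\varrho|\,dz\ge m-\|\nabla\varrho_0\|_1\to\infty
\quad\hbox{as } m\to\infty .
\end{equation}

For (i), take $\varrho_0$ with compact support. The union of the discs is then bounded, so
\eqref{e3.2} shows that $\varrho\notin W^{1,1}_{loc}$.
For (ii), take $\varrho_0=\gamma$ and the unit discs centered at the points~$(2n,0)$.
The sums in \eqref{e3.1} are then locally finite, so $\varrho$ and $b$ are smooth.
\end{proof}

\begin{theorem}\label{t3.2}
There are a compactly supported vector field $u$ with $|u|\in L^1(\mathbb{R}^2)$ and a continuous
probability density $\varrho$, equal to $\gamma$ outside the unit disc, such that
\eqref{e1.2} holds with $b(z)=-z+u(z)$, the functions $|z|\varrho$ and $|u|\varrho$ are
integrable, and $\varrho\notin W^{1,1}_{loc}$.
\end{theorem}
\begin{proof}
Use \eqref{e3.1} with $\varrho_0=\gamma$ and with all $U_n$ inside the unit disc.
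Since $\nabla\gamma=-z\gamma$, we have $b=-z+u$ with $u=(v+zw)/\varrho$. The numerator is
integrable and vanishes outside the unit disc, and $\gamma/2\le\varrho\le3\gamma/2$.
This gives the integrability assertions, and \eqref{e3.2} gives the last one.
\end{proof}

\begin{remark}\label{r3.3}
In the last proof, keep only the first $m$ terms of each series. Then $\varrho$ and $b$ are
smooth, $\|\varrho b\|_1\le\|\nabla\gamma\|_1+1$ and $\|\nabla\varrho\|_1\ge m-\|\nabla\gamma\|_1$.
For the relative density $f=\varrho/\gamma$ we have $\gamma\nabla f=\nabla w+zw$, so
$$
\int_{\mathbb{R}^2}|\nabla f|\gamma\,dz\ge m-\frac12,\qquad
\int_{\mathbb{R}^2}|u|f\gamma\,dz\le\frac32 .
$$
Thus, as stated in \cite{BPS}, the a priori $L^1$-estimate fails for smooth solutions in both the
Lebesgue and the Gaussian setting.
\end{remark}

\section{Proof of Theorem~\ref{t2.1}}

Consider the seminorm
$$
N(g)=\|g_{xx}-g_{yy}\|_1+\|g_x\|_\infty+\|g_y\|_\infty .
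$$

\begin{lemma}\label{l4.1}
Let $g\in C_0^\infty(U)$ and $0<\tau<1/2$. There are functions $G^k\in C_0^\infty(U)$ such that,
as $k\to\infty$,
$$
N(G^k-g)\to0,\qquad \|G^k_{xx}\|_1\to\|g_{xx}\|_1,
$$
$$
\liminf \|G^k_{xy}\|_1\ge(1-2\tau)\|g_{xy}\|_1+\|g_{xx}\|_1 .
$$
\end{lemma}
\begin{proof}
Let $h\ge0$ be a smooth $1$-periodic function with mean $1$ that vanishes on~$[\tau,1]$.
Since $h-1$ has mean zero, $h-1=\psi''$ for a smooth periodic~$\psi$.
Put $a=g_{xx}$. By the triangle inequality
$2\|g_{xy}\|_1\le\|g_{xy}-a\|_1+\|g_{xy}+a\|_1$, so there is $\sigma\in\{1,-1\}$ such that
$$
c:=g_{xy}-\sigma a \quad\hbox{satisfies}\quad \|c\|_1\ge\|g_{xy}\|_1 .
$$
For a function $\theta$ on the line write $\theta_k(x,y)=\theta(k(x+\sigma y))$, and define
$$
G^k=g+k^{-2}a\,\psi_k .
$$
The first derivatives of $G^k-g$ are $O(1/k)$. Both of its pure second derivatives equal
$a(h_k-1)+O(1/k)$, and its mixed derivative equals $\sigma a(h_k-1)+O(1/k)$. All error terms are
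uniform and vanish outside the support of~$g$. Hence $N(G^k-g)\to0$ and
\begin{equation}\label{e4.1}
G^k_{xx}=a h_k+O(1/k),\qquad G^k_{xy}=c+\sigma a h_k+O(1/k).
\end{equation}

Let $\chi$ be the indicator of $[0,\tau]+\mathbb{Z}$. Then
\begin{equation}\label{e4.2}
|c+\sigma a h_k|\ge |c|(1-2\chi_k)+|a|h_k .
\end{equation}
Indeed, where $\chi_k=0$ both sides equal $|c|$, and where $\chi_k=1$ this is the triangle
inequality.

Finally, if $\varphi$ is a Lipschitz function with compact support and $\theta$ is a bounded
measurable $1$-periodic function with mean $\bar\theta$, then
$\int\varphi\,\theta_k\,dz\to\bar\theta\int\varphi\,dz$. This form of the Riemann--Lebesgue lemma
follows by one integration by parts in~$x$, because $\theta-\bar\theta$ has a bounded primitive.
Applying it to $|a|h_k$ and $|c|\chi_k$, we obtain from \eqref{e4.1} and \eqref{e4.2} that
$\|G^k_{xx}\|_1\to\|a\|_1$ and $\liminf\|G^k_{xy}\|_1\ge(1-2\tau)\|c\|_1+\|a\|_1$.
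\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2.1}]
(i) Fix $C$ so large that the set
$$
K=\bigl\{g\in C_0^\infty(U)\colon\ \|g_{xx}\|_1>1,\ \ 2\|g_{xx}\|_1+N(g)<C\bigr\}
$$
is nonempty, and let $M=\sup_{g\in K}\|g_{xy}\|_1$. If $g\in K$, then the functions $G^k$ from
the lemma belong to $K$ for large~$k$. Hence $M\ge(1-2\tau)\|g_{xy}\|_1+1$. Letting $\tau\to0$
and taking the supremum over $g\in K$, we get $M\ge M+1$, that is, $M=\infty$.
On the other hand, $P(g)\le2\|g_{xx}\|_1+N(g)<C$ on~$K$. So it suffices to take $g\in K$ with
$\|g_{xy}\|_1\ge C/\delta$ and divide it by this norm.

(ii) Take disjoint open discs $U_n$ inside a closed disc contained in~$U$. By (i) there are
$g^n\in C_0^\infty(U_n)$ with $\|g^n_{xy}\|_1=1$ and $P(g^n)\le2^{-n}$. The series
$f=\sum_n g^n$ converges in~$C^1$, and the series of the pure second derivatives converge
in~$L^1$. Since $f=g^n$ on $U_n$, the integral of $|f_{xy}|$ over each $U_n$ equals~$1$.
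Therefore, $f_{xy}\notin L^1$.
\end{proof}

\begin{remark}\label{r4.2}
The same proof gives more regularity than is claimed in~\cite{BPS}. Let $\omega$ be a positive
nondecreasing function on $(0,\infty)$ with $\omega(t)/t\to\infty$ as $t\to0$, and let
$$
[F]_\omega=\sup_{z\ne z'}\frac{|F(z)-F(z')|}{\omega(|z-z'|)} .
$$
In Lemma~\ref{l4.1} the field $\nabla(G^k-g)$ is $O(1/k)$ and has Lipschitz constant $O(1)$.
Its seminorm $[\,\cdot\,]_\omega$ is therefore at most a constant times
$\sup_{0<t\le1/k}t/\omega(t)$, which tends to zero. So $[\nabla g]_\omega$ may be added to both
$N(g)$ and~$P(g)$. Then $[w]_\omega\le\delta$ in Corollary~\ref{c2.2}, and the densities in
Theorems~\ref{t3.1} and~\ref{t3.2} satisfy $[\varrho]_\omega<\infty$. For instance,
$\omega(t)=t\log(e+1/t)$ makes them H\"older continuous of every order less than~$1$.
In Theorems~\ref{t3.1}(i) and~\ref{t3.2} one cannot reach $\omega(t)=t$, because Lipschitz
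functions belong to~$W^{1,1}_{loc}$.
\end{remark}

\end{document}
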